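\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hP}{\widehat P}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}

\begin{document}
\title{Commutators and squares in the fusion ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper, we decide when the Verlinde number of a surface of positive
genus is zero, for every simple group, every level and every marking. We also
show that at each large level there is one representation whose fusion product
with its dual contains every representation allowed by the center.

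Fix a compact, simple, simply-connected Lie group $G$, with weight lattice $P$,
root lattice $Q$, Weyl group $W$ and highest root $\theta$. Normalize the
invariant form by $(\theta|\theta)=2$. The fusion ring at level $k\ge1$ has a
basis $[\lambda]$ indexed by the set $P_+^k$ of dominant weights with
$(\lambda|\theta)\le k$. Its product is written $\otimes_k$, and $\lambda^*$
denotes the dual weight. Put
$$H=\sum_{\mu\in P_+^k}[\mu]\otimes_k[\mu^*].$$
The Verlinde number $N_g(\lambda_1,\dots,\lambda_n)$ is the coefficient of the
unit in
$$H^g\otimes_k[\lambda_1]\otimes_k\dots\otimes_k[\lambda_n].$$
It is the dimension of the space of conformal blocks, or of non-abelian theta
functions, on a surface of genus $g$ with $n$ marked points [TUY, Be, LS]. That
space quantizes the moduli space of flat connections whose boundary holonomies
are conjugate to $e^{2\pi i\lambda_j/k}$.

Every element of $G$ is a commutator, by a theorem of Got\^o [Go]. So for
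$g\ge1$ the moduli space is never empty. This gives theta functions only after
the level and the weights are multiplied by some unspecified integer. Our first
result, Theorem 3.1, gives the exact answer.

\medskip
{\it Let $g\ge 1$ and $(G,k)\neq(E_8,2)$. Then
$$N_g(\lambda_1,\dots,\lambda_n)\neq0\iff \lambda_1+\dots+\lambda_n\in Q.$$
For $E_8$ at level $2$, the number is non-zero exactly when an even number of
the $\lambda_j$ equal $\theta$.}
\medskip

Thus, with one exception, each $\nu\in P_+^k\cap Q$ occurs in some
$[\mu]\otimes_k[\mu^*]$. One then asks whether a single $\mu$ serves for all
$\nu$. In the picture of [Ch], this is the quantum form of the equation
$C\cdot C^{-1}=G$ for a conjugacy class $C$. Our second result, Theorem 5.1,
answers the question at all but finitely many levels.

\medskip
{\it There is a $k_0=k_0(G)$ such that for every $k\ge k_0$ there is a
$\mu\in P_+^k$ for which $[\mu]\otimes_k[\mu^*]$ contains $[\nu]$ for all
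$\nu\in P_+^k\cap Q$.}
\medskip

No congruence is imposed on $k$. When $-1\in W$ we have $\mu^*=\mu$, so the
product is a fusion square. Some bound on $k$ is needed, as $E_8$ at level 2
shows. We do not compute $k_0$, and we do not give a non-vanishing criterion in
genus zero.

Both proofs treat all levels at once, using the fact that the triples with
non-zero fusion coefficient form a semigroup. For the first result we add small
triples along a closed tour. For the second, the difficulty lies at the
vertices of the alcove. A vertex which is central in $G$ imposes a condition on
$\mu$, and this condition can be met at every level. The other vertices impose
none, provided $\mu/k$ stays close to a suitable point. That point comes from
an average: if $x\in G$ is Haar distributed, then so is $xt$ for every $t$. We
use the counterpart of this remark in the fusion ring.

\subsection{Relation with other work}
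For $SU(2)$ both results can be read off from the fusion rules, see Section 3
and [Fa]. Some one-point blocks in genus one are computed in [FWi]. The special
role of $E_8$ at level 2 is known from the classification of simple currents
[Fu].

In genus zero, non-vanishing after dilation is described by inequalities in
[TW]. For $SU(n)$ no dilation is needed [Bel], and there is now a polyhedral
rule [Fe]. For the ordinary tensor product the same saturation property was
proved in type $A$ in [KT], and recently in type $D$ in [O1]. We use no
saturation theorem.

Our statements are modeled on results for finite groups. Heide, Saxl, Tiep and
Zalesski [HSTZ] proved that the conjugation representation and the square of
the Steinberg representation of a finite simple group of Lie type contain all
irreducible representations, apart from certain unitary groups. The tensor
square conjecture for symmetric groups [PPV] was recently proved in [O2].

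The semigroup property is well known, see [Man]. Sums of level one triples
were used for type $A$ in [FWe]. The passage from an interior point of a cone
to lattice points, in Lemma 4.3, is a standard device, cf. [Kh].

\section{The semigroup of fusion triples}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots, numbered as in [Bo], with
reflections $s_j$ and fundamental weights $\om_j$. Put $a_j=(\om_j|\theta)$,
and
$$\alpha_0=-\theta,\qquad \om_0=0,\qquad a_0=1.$$
Let $\fg$ be the complexified Lie algebra and $E_j\in\fg$ a root vector for
$\alpha_j$, $0\le j\le r$. The irreducible module of highest weight $\eta$ is
$V(\eta)$.

Let $\hP$ be the lattice with basis $\La_0,\dots,\La_r$, and $\hP_+$ the set of
elements with non-negative coordinates. An element $\lambda=\sum\lambda_j\La_j$
has {\it level} $\sum a_j\lambda_j$ and {\it finite part}
$\bar\lambda=\sum\lambda_j\om_j$, and it is determined by these two. From now
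on we identify $P_+^k$ with the level $k$ part of $\hP_+$.

For $\nu,\lambda,\mu\in\hP_+$ of the same level $k$, let $N(\nu;\lambda,\mu)$
be the coefficient of $[\mu]$ in $[\nu]\otimes_k[\lambda]$. We set
$N(0;0,0)=1$, and define
$$S=\{(\nu,\lambda,\mu)\,|\,N(\nu;\lambda,\mu)\neq0\}\subset\hP^3.$$

\subsection{What is used?}
We need five known facts. The first three can be found in [Be, Ga].

\smallskip
(F1) The fusion ring is commutative with unit $[k\La_0]$, and
$$N(\nu;\lambda,\mu)=N(\nu^*;\mu,\lambda)=N(\mu;\lambda^*,\nu).$$
In particular $N(\nu;\mu,\mu)$ is the coefficient of $[\nu]$ in
$[\mu]\otimes_k[\mu^*]$.

\smallskip
(F2) The quantum dimension $d$ is a homomorphism from the fusion ring to $\R$,
and $d(\lambda)=d(\lambda^*)>0$.

\smallskip
(F3) The center $Z$ of $G$ acts on the affine Dynkin diagram, hence on $\hP$,
preserving the level. For $J\in Z$ and weights of level $k$,
$$N(J\nu;\lambda,J\mu)=N(\nu;J\lambda,J\mu)=N(\nu;\lambda,\mu),
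\qquad d(J\lambda)=d(\lambda),$$
and
\begin{equation}\label{class}
\overline{J\lambda}\equiv\bar\lambda+k\,\overline{J\La_0}\mod Q.
\end{equation}
We call the nodes in the $Z$-orbit of $0$ {\it central}. A node $i\neq0$ is
central exactly when $\alpha_i$ has coefficient 1 in $\theta$.

\smallskip
(F4) The fusion coefficients are given by
\begin{equation}\label{FZ}
N(\nu;\lambda,\mu)=\dim\{v\in V(\bar\nu)_{\bar\mu-\bar\lambda}\,|\,
E_j^{\lambda_j+1}v=0,\ 0\le j\le r\}.
\end{equation}
This form of the Frenkel-Zhu theorem was conjectured by Walton and proved in
[FF]. There the condition for $j=0$ is written $E_\theta^{\mu_0+1}v=0$. The two
versions are equivalent by $sl_2$-theory, because
$(\bar\mu-\bar\lambda|\theta)=\lambda_0-\mu_0$. If the condition for $j=0$ is
dropped, the right side becomes the multiplicity of $V(\bar\mu)$ in
$V(\bar\nu)\otimes V(\bar\lambda)$, see [PRV].

\smallskip
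(F5) If $x\in W\eta$, $x'\in W\eta'$ and $x+x'$ is dominant, then $V(x+x')$
occurs in $V(\eta)\otimes V(\eta')$. This is the PRV theorem of Kumar and
Mathieu [Ku, Mat].

\smallskip
By Eq.~(\ref{FZ}), the set $S$ lies in the lattice
$$L=\{(\nu,\lambda,\mu)\in\hP^3\,|\,\text{the three levels agree},\
\bar\nu+\bar\lambda-\bar\mu\in Q\}.$$

\subsection{Two ways to produce triples}
Let $R=\bigoplus_\eta V(\eta)$ with the Cartan product. It is the ring of
functions on the quotient of $G^\C$ by a maximal unipotent subgroup. So it has
no zero divisors, and $\fg$ acts on it by derivations.

\begin{lemma}
$S$ is closed under addition.
\end{lemma}
{\it Pf:} Take non-zero vectors $v,v'$ as in Eq.~(\ref{FZ}) for two triples.
Their product $vv'\in V(\bar\nu+\bar\nu')$ is non-zero and has the required
weight. The Leibniz rule gives $E_j^{\lambda_j+\lambda'_j+1}(vv')=0$. QED

\begin{lemma}
Let $\nu,\lambda,\mu\in\hP_+$ have level $k$. Suppose $\bar\nu=x-y$ with
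$x\in W\bar\mu$, $y\in W\bar\lambda$, and suppose
$(\bar\nu+\bar\lambda+\bar\mu|\theta)\le2k+1$. Then $(\nu,\lambda,\mu)\in S$.
\end{lemma}
{\it Pf:} By (F5), $V(\bar\nu)$ occurs in $V(\bar\mu)\otimes V(\bar\lambda)^*$.
So $V(\bar\mu)$ occurs in $V(\bar\nu)\otimes V(\bar\lambda)$, and some $v\neq0$
satisfies the conditions of Eq.~(\ref{FZ}) for $j\geq1$. The weight
$\gamma=\bar\mu-\bar\lambda-(\lambda_0+1)\theta$ has
$$(\gamma|\theta)=(\bar\mu+\bar\lambda|\theta)-2k-2<-(\bar\nu|\theta).$$
Thus it is not a weight of $V(\bar\nu)$, and $E_0^{\lambda_0+1}v=0$. QED

\section{When the surface has a handle}
\begin{definition}
A weight $\nu\in\hP_+$ is a commutator if $(\nu,\mu,\mu)\in S$ for some $\mu$.
\end{definition}

First consider $SU(2)$, with finite parts written as integers. For
$\bar\nu=2j$, Eq.~(\ref{FZ}) says that $(\nu,\mu,\mu)\in S$ exactly when
$j\le\bar\mu\le k-j$. So $\bar\mu=\lfloor k/2\rfloor$ works for all even
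$\bar\nu\le k$.

For general $G$, the commutators form a semigroup by Lemma 2.1, and their finite
parts lie in $Q$. The weight $\La_0$ is a commutator. So is $2\La_i$ whenever
$\om_i$ is self-dual: add the triples $(\La_i,a_i\La_0,\La_i)$ and
$(\La_i,\La_i,a_i\La_0)$. Lemma 2.2 with $\lambda=\mu$ gives the following
test.

\begin{lemma}
Let $\nu\in\hP_+$ have level $k\ge1$. Suppose $\bar\nu$ is the difference of
two elements of $W\eta$, where $\eta$ is dominant and $2(\eta|\theta)\le k+1$.
Then $\nu$ is a commutator.
\end{lemma}

When $\eta$ is self-dual, `difference' may be replaced by `sum'. The next three
subsections prove:

\begin{proposition}
Every $\nu\in\hP_+$ with $\bar\nu\in Q$ is a commutator, with the single
exception of $\nu=\La_8$ for $E_8$.
\end{proposition}

\subsection{Types $A$, $D$ and $E_6$}
In these types the weights $\om_p$, for $p$ central, are $0$ and the minuscule
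weights, and they represent the classes of $P/Q$ without repetition. Call a
node $i$ {\it mobile} if there are $\sigma\in\hP_+$ and central nodes $p,q$
with
$$(\La_i,\ \sigma+\La_p,\ \sigma+\La_q)\in S.$$
By (F3), such a triple then exists for every central $p$.

\begin{lemma}
If $\nu=\La_{i_1}+\dots+\La_{i_m}$ with all $i_t$ mobile, and $\bar\nu\in Q$,
then $\nu$ is a commutator.
\end{lemma}
{\it Pf:} Start with $p_0=0$ and choose successively
$$(\La_{i_t},\ \sigma_t+\La_{p_{t-1}},\ \sigma_t+\La_{p_t})\in S,
\qquad t=1,\dots,m.$$
These triples lie in $L$, so $\om_{p_m}\equiv\bar\nu\equiv0$ modulo $Q$. Hence
$p_m=p_0$, and the last two entries of the sum of the triples agree. QED

\smallskip
A central node $i$ is mobile, because $(\La_i,\La_0,\La_i)\in S$. This settles
type $A$.

Suppose $a_i=2$ and $\om_i$ is a difference of two conjugates of minuscule
weights. Then $i$ is mobile with $\sigma=\La_0$, by Lemma 2.2. In $D_n$ this
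applies to all non-central nodes, since $\om_i=e_1+\dots+e_i$ is a difference
of two vectors $(\pm\frac12,\dots,\pm\frac12)$. This settles type $D$.

In $E_6$ the same remark applies to $\om_3=\om_1+s_1\om_1$ and
$\om_5=\om_6+s_6\om_6$. The remaining weights $\La_2,\La_4$ have levels $2,3$
and finite parts in $Q$. They are commutators by Lemma 3.1. Indeed
$\om_2=\theta$ is conjugate to $\alpha_1=\om_1-s_1\om_1$, so we may take
$\eta=\om_1$. And $\om_4=\theta+s_2\theta$, so we may take $\eta=\theta$.

\subsection{Types $B$, $C$, $G_2$, $F_4$ and $E_7$}
Here $-1\in W$ and $|P/Q|\le2$. The semigroup $\{\nu\in\hP_+|\,\bar\nu\in Q\}$
is generated by the $\La_i$ with $\om_i\in Q$ and the $\La_i+\La_j$ with
$\om_i,\om_j\notin Q$. We have dealt with $\La_0$ and $2\La_i$. We apply Lemma
3.1 to the other generators.

For $B_n$ they are the $\La_i$ with $0<i<n$. Each $\om_i=e_1+\dots+e_i$ is a
sum of two conjugates of the spin weight $\eta=\om_n$, and $(\eta|\theta)=1$.

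For $C_n$ their finite parts are $\om_i+\om_j$, with $0\le i<j$ and $i+j=2p$
even. We have
$$\om_i+\om_j=(e_1+\dots+e_p)+(e_1+\dots+e_i+e_{p+1}+\dots+e_j).$$
Both summands are conjugate to $\eta=\om_p$, and $(\eta|\theta)=1$.

For $G_2$ and $F_4$, every root is a sum of two short roots, and the dominant
short root $\eta$ has $(\eta|\theta)=1$. This covers both fundamental weights
of $G_2$, and $\om_1,\om_4$ of $F_4$. In $F_4$ we have
$(a_1,\dots,a_4)=(2,3,2,1)$, and the remaining two are covered by
$\om_2=\om_1+s_1\om_1$ and $\om_3=\om_4+s_4\om_4$.

For $E_7$ we have $(a_1,\dots,a_7)=(2,2,3,4,3,2,1)$, and $\om_i\notin Q$
exactly for $i=2,5,7$. The weight $\om_1=\theta$ is conjugate to
$\om_7-s_7\om_7$, so $\eta=\om_7$ works for $\La_1$. The rest is in the next
table, where $\alpha$ is the root
$\alpha_1+\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+\alpha_6$.
$$\begin{array}{c|c|l|c}
\nu&k&\bar\nu&(\eta|\theta)\\ \hline
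\La_3&3&\om_1+s_1\om_1&2\\
\La_4&4&\om_2+s_2\om_2&2\\
\La_6&2&\om_7+s_7\om_7&1\\
\La_2+\La_5&5&\om_3+s_3s_1s_4s_3\om_3&3\\
\La_2+\La_7&3&s_2\om_2+s_\alpha\om_2&2\\
\La_5+\La_7&4&\om_6+s_6\om_6&2
\end{array}$$

\subsection{Type $E_8$}
Now $(a_1,\dots,a_8)=(2,3,4,6,5,4,3,2)$ and $\theta=\om_8$. The lattice $P=Q$
consists of the vectors in $\Z^8\cup(\Z+\frac12)^8$ with even sum, and
$$\begin{array}{ll}
\om_1=(0,0,0,0,0,0,0,2),&\om_2=\frac12(1,1,1,1,1,1,1,5),\\[2pt]
\om_3=\frac12(-1,1,1,1,1,1,1,7),&\om_4=(0,0,1,1,1,1,1,5),\\[2pt]
\om_5=(0,0,0,1,1,1,1,4),&\om_6=(0,0,0,0,1,1,1,3),\\[2pt]
\om_7=(0,0,0,0,0,1,1,2),&\om_8=(0,0,0,0,0,0,1,1).
\end{array}$$

At level 2 the basis is $1=[2\La_0]$, $\tau=[\La_8]$, $\psi=[\La_1]$. Apply
Eq.~(\ref{FZ}) with $V(\bar\nu)=\fg$. Each $\mu$ of level 2 has eight vanishing
coordinates, and any eight of the $\alpha_j$ are linearly independent. So no
non-zero element of the Cartan subalgebra satisfies the conditions, and
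$N(\La_8;\mu,\mu)=0$. Among the differences $\om_8$, $\om_1-\om_8$, $\om_1$,
the first two are roots and their root vectors satisfy the conditions, while
the third is not a root. Hence
\begin{equation}\label{ising}
\tau^2=1+\psi,\qquad \tau\psi=\tau,\qquad \psi^2=\psi(\tau^2-1)=1.
\end{equation}
Thus $\La_1$ is a commutator and $\La_8$ is not.

Any $\nu\neq\La_8$ is a sum of weights of the form $\La_i$ or $\La_8+\La_i$
with $i\neq8$, and of $2\La_8$, $3\La_8$. We already know that
$\La_0,\La_1,2\La_8$ are commutators. For the others, note that the non-zero
dominant weights with $(\eta|\eta)\le12$ are the following.
$$\begin{array}{c|ccccccc}
\eta&\om_8&\om_1&\om_7&\om_2&2\om_8&\om_1+\om_8&\om_6\\ \hline
(\eta|\eta)&2&4&6&8&8&10&12\\
(\eta|\theta)&2&2&3&3&4&4&4
\end{array}$$
So the $W$-orbit of a vector $x\in Q\setminus2Q$ with $(x|x)\le12$ is
determined by its length. The next table gives, for each remaining $\nu$, a
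vector $x\in Q$ with $2(x|\bar\nu)=(\bar\nu|\bar\nu)$. This equation says that
$x$ and $\bar\nu-x$ have the same length.
$$\begin{array}{c|c|c|c|c}
\nu&k&(\bar\nu|\bar\nu)&x&(x|x)\\ \hline
\La_2&3&8&(0,0,0,0,1,1,1,1)&4\\
\La_3&4&14&\om_1&4\\
\La_4&6&30&\om_2&8\\
\La_5&5&20&\om_7&6\\
\La_6&4&12&\om_1&4\\
\La_7&3&6&\om_8&2\\
\La_8+\La_0&3&2&(0,0,0,0,0,1,0,1)&2\\
\La_8+\La_1&4&10&\frac12(-1,1,1,1,1,1,1,3)&4\\
\La_8+\La_2&5&16&(0,0,0,0,1,1,0,2)&6\\
\La_8+\La_3&6&24&(0,0,0,1,1,1,1,2)&8\\
\La_8+\La_4&8&44&\om_6&12\\
\La_8+\La_5&7&32&(0,0,0,1,0,0,0,3)&10\\
\La_8+\La_6&6&22&\om_7&6\\
\La_8+\La_7&5&14&(0,0,0,0,1,1,0,2)&6\\
3\La_8&6&18&\om_7&6
\end{array}$$
In the two rows with $(x|x)=8$, neither $x$ nor $\bar\nu-x$ is in $2Q$. So in
every row the two vectors lie in one orbit $W\eta$, and comparing the tables
gives $2(\eta|\theta)\le k+1$. Lemma 3.1 applies. This completes the proof of
Proposition 3.1. QED

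\subsection{Verlinde numbers}
We can now prove the first main result.

\begin{theorem}
Let $g\ge1$, $k\ge 1$ and $\lambda_1,\dots,\lambda_n\in P_+^k$.

1). If $(G,k)\neq(E_8,2)$, then $N_g(\lambda_1,\dots,\lambda_n)\neq0$ if and
only if $\sum\bar\lambda_j\in Q$.

2). If $(G,k)=(E_8,2)$, then $N_g(\lambda_1,\dots,\lambda_n)\neq0$ if and only
if the number of $j$ with $\bar\lambda_j=\theta$ is even.
\end{theorem}
{\it Pf:} 1). By (F1) and Proposition 3.1, the constituents of $H$ are exactly
the $[\nu]$ with $\bar\nu\in Q$. The unit is one of them, so $H^g$ has the same
constituents. The product of the $[\lambda_j]$ is non-zero by (F2), and each of
its constituents $[\nu]$ has $\bar\nu\equiv\sum\bar\lambda_j$ modulo $Q$. The
Verlinde number is non-zero exactly when $[\nu^*]$ occurs in $H^g$ for one of
these $\nu$.

2). By Eq.~(\ref{ising}) the ring is graded modulo 2, with $\tau$ odd and
$1,\psi$ even, and $H=3+\psi$. Repeat the argument with this grading in place
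of $P/Q$. QED

\section{Fusion with a vertex of the alcove}
For a non-central node $i$, define
$$L_i=\{(\nu,\lambda,\mu)\in L\,|\,\nu\in\Z\La_i\},\qquad S_i=S\cap L_i.$$
We first show that $S_i$ generates $L_i$. Then we find one weight which gives
an interior point of the cone of $S_i$ for all such $i$ at the same time.

\subsection{The lattice}
Say that $v\in R$ has degree $(\eta,\gamma)$ if $v\in V(\eta)_\gamma$. The
degrees lie in
$$D=\{(\eta,\gamma)\in P\times P\,|\,\eta-\gamma\in Q\}.$$

\begin{lemma}
Let $i$ be non-central. The degrees of the non-zero homogeneous $v\in R$ with
$E_jv=0$ for all $j\neq i$, $0\le j\le r$, generate the group $D$.
\end{lemma}
{\it Pf:} The roots $\alpha_j$, $j\neq i$, are linearly independent, so they
are positive for some choice of Weyl chamber. Let $U\subset G^\C$ be the
maximal unipotent subgroup for that chamber. Let $U_i\subset U$ be the
connected subgroup whose Lie algebra is generated by the $E_j$, $j\ne i$. We
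are concerned with the $U_i$-invariants of $R$.

Let $p_t\in V(\om_t)$, $1\le t\le r$, be the $U$-invariant vectors. Their
degrees are $(\om_t,w\om_t)$ for some $w\in W$. So it suffices to show that the
group generated by the degrees contains $0\times Q$.

Inverting the $p_t$ restricts functions to the open Bruhat cell:
$$R[p_1^{-1},\dots,p_r^{-1}]=\C[p_1^{\pm1},\dots,p_r^{\pm1}]\otimes\C[U].$$
Here $U$ acts on $\C[U]$ by left translation, and a function of weight $\gamma$
under conjugation by the maximal torus has degree $(0,\gamma)$. The
$U_i$-invariants in $\C[U]$ are the functions on the affine variety
$U_i\backslash U$. Its base point is fixed by the torus, so every weight of the
cotangent space there is the weight of such a function. These weights are the
$-\alpha$, where $\alpha$ is a root of $U$ but not of $U_i$. Multiplication by
a power of $p_1\cdots p_r$ brings the function into $R$. Hence our group
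contains $(0,\alpha)$ for all these roots.

Let $m\ge2$ be the coefficient of $\alpha_i$ in $\theta$. Let $\Delta_i$ be the
set of roots in which the coefficient of $\alpha_i$ is divisible by $m$. It
contains the roots of $U_i$, so our group contains $(0,\alpha)$ for every root
$\alpha\notin\Delta_i$. The root spaces of these roots generate a non-zero
subalgebra of $\fg$. It is normalized by the Cartan subalgebra and by the root
spaces of $\Delta_i$. So it is an ideal, hence equal to $\fg$. Therefore the
roots outside $\Delta_i$ generate $Q$. QED

\begin{lemma}
Let $i$ be non-central. For every large $n$, the elements of $S_i$ with
$\nu=n\La_i$ span $L_i\otimes\R$. Moreover $S_i$ generates the group $L_i$.
\end{lemma}
{\it Pf:} Identify $L_i$ with $\Z\times D$ by
$$(n\La_i,\lambda,\mu)\mapsto(n,\ \bar\lambda,\ \bar\mu-n\om_i).$$
Let $v$ be as in Lemma 4.1, of degree $(\eta,\gamma)$, and consider the triple
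which corresponds to $(n,\eta,\gamma)$. For $j\neq i$ we have
$\mu_j=\langle\gamma,\alpha_j^\vee\rangle\ge0$, because $E_jv=0$. When $n$ is
large we also have $\mu_i\ge0$, $\lambda\in\hP_+$ and $E_i^{n+1}v=0$. Then $v$
shows, by Eq.~(\ref{FZ}), that $N(\lambda;n\La_i,\mu)\neq0$. By commutativity,
$(n,\eta,\gamma)\in S_i$ for all large $n$.

The vector $v=1$ gives $(n,0,0)\in S_i$ for all $n\ge0$. Finitely many of the
degrees $(\eta,\gamma)$ generate $D$, and both claims follow. QED

\subsection{An interior point}
\begin{proposition}
There is a $Z$-invariant $\beta\in\hP_+$, with all coordinates positive and
with level $\ell$ divisible by all $a_i$, such that the triples
$$T_i=\big((\ell/a_i)\La_i,\ \beta,\ \beta\big),\qquad 0\le i\le r,$$
have the following properties.

1). $T_i\in S$ for all $i$.

2). If $i$ is non-central, then $T_i$ is an interior point, in $L_i\otimes\R$,
of the cone spanned by a finite subset of $S_i$.
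\end{proposition}
{\it Pf:} Choose a level $K$ divisible by all $a_i$, and so large that for each
non-central $i$ the finite set $F_i$ of level $K$ elements of $S_i$ spans
$L_i\otimes\R$. Using the quantum dimensions at level $K$, put
$$c=\sum_\lambda d(\lambda)^2,\qquad
b=\frac1c\sum_\lambda d(\lambda)^2\lambda\in\hP\otimes\R.$$
The point $b$ has level $K$ and positive coordinates. By (F3) it is
$Z$-invariant.

For any $\nu$ of level $K$, (F1) and (F2) give
$$\sum_\mu N(\nu;\lambda,\mu)d(\mu)=d(\nu)d(\lambda),\qquad
\sum_\lambda N(\nu;\lambda,\mu)d(\lambda)=d(\nu)d(\mu).$$
We obtain the key identity
\begin{equation}\label{mean}
(\nu,b,b)=\sum_{\lambda,\mu}
\frac{N(\nu;\lambda,\mu)\,d(\lambda)\,d(\mu)}{c\,d(\nu)}\ (\nu,\lambda,\mu),
\end{equation}
in which $b$ does not depend on $\nu$.

Take $\nu=(K/a_i)\La_i$ with $i$ non-central. Every element of $F_i$ has a
positive coefficient in Eq.~(\ref{mean}). Since $F_i$ spans $L_i\otimes\R$, the
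point $(\nu,b,b)$ is interior to the cone of $F_i$. This is an open condition
on points $b$ of level $K$, and rational points are dense among the
$Z$-invariant ones. So we may replace $b$ by a rational $Z$-invariant point of
level $K$ with positive coordinates, and keep the condition for all non-central
$i$.

Now each $((K/a_i)\La_i,b,b)$ is a non-negative rational combination of $F_i$.
Let $\beta$ be a positive integral multiple of $b$ which clears all
denominators. By Lemma 2.1, both claims hold for non-central $i$.

If $i$ is central, write $\La_i=J\La_0$. Then (F3) turns
$(\ell\La_0,\beta,\beta)\in S$ into $(\ell\La_i,\beta,J\beta)=T_i$. QED

\smallskip
We fix $\beta$, $\ell$ and the $T_i$ for the rest of the paper.

\begin{lemma}
Let $i$ be non-central and $X=(\nu,\lambda,\mu)\in L$ with $\nu\in\hP_+$. Then
$X+qT_i\in S$ for all large $q$.
\end{lemma}
{\it Pf:} The triple $Y=\sum_{j\neq i}\nu_j(\La_j,a_j\La_0,\La_j)$ is in $S$,
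and $X-Y\in L_i$. By Lemma 4.2, $X-Y=A-B$ with $A,B\in S_i$. For a small
rational $\epsilon>0$, the point $T_i-\epsilon B$ is a non-negative rational
combination of elements of $S_i$. Choose $q_0>0$ which clears the denominators
of these coefficients and of $\epsilon$. Then
$$q_0T_i-B=q_0(T_i-\epsilon B)+(q_0\epsilon-1)B\in S.$$
For $q\ge q_0$ we get $X+qT_i=Y+A+(q_0T_i-B)+(q-q_0)T_i\in S$. QED

\section{Balanced weights and the proof of an analogue of the tensor square
conjecture}
Call $\mu\in\hP_+$ of level $k\ge1$ {\it universal} if $(\nu,\mu,\mu)\in S$ for
every $\nu\in\hP_+$ of level $k$ with $\bar\nu\in Q$. By (F1), this means that
$[\mu]\otimes_k[\mu^*]$ contains all these $[\nu]$.

\subsection{The central vertices}
Call $\gamma\in P$ {\it minimal} if $|\langle\gamma,\alpha^\vee\rangle|\le1$
for all roots $\alpha$. We recall from [Bo] that each class of $P/Q$ contains
exactly one $W$-orbit of minimal weights. They occur in every irreducible
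module with highest weight in that class. If $\om$ is the dominant one, they
are the only weights of $V(\om)$.

\begin{definition}
A weight $\mu\in\hP$ is balanced if the finite part of $J\mu-\mu$ is minimal
for every $J\in Z$.
\end{definition}

This property is preserved by a change of sign, and by adding a $Z$-invariant
weight.

\begin{lemma}
1). A universal weight is balanced.

2). Let $i$ be central and $X=(\nu,\mu,\mu)\in L$, with $\nu\in\hP_+$ and $\mu$
balanced. Then $X+qT_i\in S$ for all large $q$.
\end{lemma}
{\it Pf:} 1). Let $\mu$ be universal of level $k$, and $J\in Z$. Let $\om$ be
the dominant minimal weight in the class of $k\,\overline{J\La_0}$. Since
$(\om|\theta)\le1$, there is a $\nu\in\hP_+$ of level $k$ with
$\overline{J\nu}=\om$. By Eq.~(\ref{class}), $\bar\nu\in Q$. So
$N(J\nu;\mu,J\mu)=N(\nu;\mu,\mu)\neq0$, and the finite part of $J\mu-\mu$ is a
weight of $V(\om)$.

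2). Choose $J$ with $J\La_i=\La_0$. For large $q$ the weight $\mu+q\beta$ is in
$\hP_+$. By (F3), the fusion coefficient of $X+qT_i$ equals
$$N(J\nu+q\ell\La_0;\ \mu+q\beta,\ J\mu+q\beta).$$
Compute it by Eq.~(\ref{FZ}). The module is $V(\overline{J\nu})$ and the weight
is the finite part $\gamma$ of $J\mu-\mu$. Neither depends on $q$. All
coordinates of $\mu+q\beta$ tend to infinity, so for large $q$ the conditions
are empty and the coefficient is $\dim V(\overline{J\nu})_\gamma$. The weights
$\nu$ and $\mu$ have the same level and $\bar\nu\in Q$, so Eq.~(\ref{class})
gives $\gamma\equiv\overline{J\nu}$ modulo $Q$. As $\gamma$ is minimal, the
dimension is positive. QED

\begin{lemma}
For every integer $k$ there is a balanced $\mu\in\hP$ of level $k$.
\end{lemma}
{\it Pf:} For $SU(n)$, the center rotates the nodes. Take
\begin{equation}\label{stair}
\mu_j=\lfloor(j+1)k/n\rfloor-\lfloor jk/n\rfloor,\qquad j\in\Z/n.
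\end{equation}
A sum of $t$ cyclically consecutive coordinates is $\lfloor tk/n\rfloor$ or
$\lceil tk/n\rceil$. The value of $J\mu-\mu$ on a coroot is the difference of
two such sums with the same $t$. So $\mu$ is balanced.

For $G_2,F_4,E_8$ the center is trivial. For $B_n$, the weight $\La_n$ is
invariant and has level 1. In the other cases the table gives an invariant
weight, of some level $m$, and balanced weights whose levels represent all
non-zero residues modulo $m$.
$$\begin{array}{c|c|c|c}
G&\text{invariant weight}&m&\text{balanced weights}\\ \hline
C_n&\La_0+\La_n&2&\La_{\lfloor n/2\rfloor}\\
D_n&\La_0+\La_1+\La_{n-1}+\La_n&4&\pm\La_0,\ \La_{\lfloor n/2\rfloor}\\
E_6&\La_4&3&\pm\La_0\\
E_7&\La_2&2&\La_0
\end{array}$$
Indeed, in the simply-laced types $\overline{J\La_0}$ is zero or minuscule. In
$C_n$ and $D_n$, an element of $Z$ sends $\La_{\lfloor n/2\rfloor}$ to itself
or to $\La_{\lceil n/2\rceil}$. The finite part of the difference is zero or a
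coordinate vector $e_j$, which is minimal. QED

\subsection{Universal squares}
\begin{theorem}
1). Let $\mu\in\hP$. Then $\mu+q\beta$ is universal for all large $q$ if and
only if $\mu$ is balanced.

2). There is a $k_0=k_0(G)$ such that every level $k\ge k_0$ has a universal
weight.
\end{theorem}
{\it Pf:} 1). The condition is necessary by Lemma 5.1, since $\beta$ is
$Z$-invariant. Suppose $\mu$ is balanced, of level $m$. Let $\nu\in\hP_+$ have
level $m+q\ell$, with $\bar\nu\in Q$. Divide each coordinate with remainder:
$$\nu=\nu'+\sum_{i=0}^rq_i(\ell/a_i)\La_i,\qquad
q_i\ge0,\quad 0\le\nu'_i<\ell/a_i.$$
The level of $\nu'$ is $m+p\ell$, where $p=q-\sum q_i$. Hence
$$(\nu,\ \mu+q\beta,\ \mu+q\beta)=X+\sum_{i=0}^rq_iT_i,\qquad
X=(\nu',\ \mu+p\beta,\ \mu+p\beta).$$
The left side and the $T_i$ are in $L$, so $X\in L$. There are finitely many
possible $\nu'$, and $\nu'$ determines $p$. So $X$ ranges over a finite set
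which does not depend on $q$ or $\nu$. In particular $p$ is bounded.

The weight $\mu+p\beta$ is balanced. By Lemma 4.3 for the non-central nodes and
Lemma 5.1 for the central ones, there is an $M$ such that $X+tT_i\in S$ for all
these $X$, all $i$ and all $t\ge M$. Since $\sum q_i=q-p$, some $q_i$ is at
least $M$ as soon as $q$ exceeds a bound independent of $\nu$. For this $i$ we
have $X+q_iT_i\in S$. The other terms $q_jT_j$ are in $S$ by Proposition 4.1,
and Lemma 2.1 finishes the proof.

2). By Lemma 5.2 there are balanced weights of levels $0,1,\dots,\ell-1$. Apply
Part 1) to each of them. QED

\smallskip
For the unitary groups one can say more.

\begin{corollary}
Let $G=SU(n)$.

1). For large $k$, the universal weights of level $k$ are exactly the balanced
ones. One of them is given by Eq.~(\ref{stair}).

2). If $k=qn$ with any $q\geq 1$, then $q(\La_0+\dots+\La_{n-1})$ is universal.
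\end{corollary}
{\it Pf:} 1). Here $\beta$ is a multiple of $\sum\La_j$. Any two coordinates of
a balanced weight differ by at most 1, so there are finitely many balanced
weights modulo $\Z\beta$. Apply Theorem 5.1 and Lemma 5.1.

2). Write $\nu=\La_{i_1}+\dots+\La_{i_k}$, where the residues $i_t\in\Z/n$ have
sum zero. Any $2n-1$ residues contain $n$ with sum zero [EGZ], so we can split
ours into $q$ groups of $n$, each with sum zero. By a theorem of M. Hall [H],
the residues in one group can be written as $y_t-x_t$, where $x_t$ and $y_t$
both run once through $\Z/n$. The level one triples
$(\La_{y_t-x_t},\La_{x_t},\La_{y_t})$ are in $S$ by (F3). Add all of them. QED

\smallskip
{\it Remark:} For $q=1$ the weight in Part 2) has finite part $\rho$. That case
is a fusion counterpart of Kostant's conjecture on $V(\rho)\otimes V(\rho)$,
which was proved for $SU(n)$ in [BZ].

\section{References}
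\noindent [Be] A. Beauville, {\it Conformal blocks, fusion rules and the
Verlinde formula}, Israel Math. Conf. Proc. 9 (1996), 75--96.

\noindent [Bel] P. Belkale, {\it Quantum generalization of the Horn
conjecture}, J. Amer. Math. Soc. 21 (2008), 365--408.

\noindent [BZ] A. Berenstein \& A. Zelevinsky, {\it Triple multiplicities for
$sl(r+1)$ and the spectrum of the exterior algebra of the adjoint
representation}, J. Algebraic Combin. 1 (1992), 7--22.

\noindent [Bo] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chap. IV--VIII.

\noindent [Ch] S. X. Chang, {\it Fusion product of co-adjoint orbits}, arXiv
preprint (1998).

\noindent [EGZ] P. Erd\H{o}s, A. Ginzburg \& A. Ziv, {\it Theorem in the
additive number theory}, Bull. Res. Council Israel 10F (1961), 41--43.

\noindent [Fa] N. Fakhruddin, {\it Chern classes of conformal blocks},
arXiv:0904.2918.

\noindent [Fe] J. Fei, {\it Three-point conformal blocks in type $A$ via theta
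bases and Laurent phenomenon algebras}, arXiv:2612.05264.

\noindent [FF] A. Feingold \& S. Fredenhagen, {\it A new perspective on the
Frenkel-Zhu fusion rule theorem}, J. Algebra 320 (2008), 2079--2100.

\noindent [FWe] A. Feingold \& M. Weiner, {\it Type $A$ fusion rules from
elementary group theory}, arXiv:math/0012194.

\noindent [FWi] G. Felder \& C. Wieczerkowski, {\it Conformal blocks on
elliptic curves and the Knizhnik-Zamolodchikov-Bernard equations},
arXiv:hep-th/9411004.

\noindent [Fu] J. Fuchs, {\it Simple WZW currents}, Comm. Math. Phys. 136
(1991), 345--356.

\noindent [Ga] T. Gannon, {\it The automorphisms of affine fusion rings}, Adv.
Math. 165 (2002), 165--193.

\noindent [Go] M. Got\^o, {\it A theorem on compact semi-simple groups}, J.
Math. Soc. Japan 1 (1949), 270--272.

\noindent [H] M. Hall, {\it A combinatorial problem on abelian groups}, Proc.
Amer. Math. Soc. 3 (1952), 584--587.

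\noindent [HSTZ] G. Heide, J. Saxl, P. H. Tiep \& A. Zalesski, {\it Conjugacy
action, induced representations and the Steinberg square for simple groups of
Lie type}, Proc. London Math. Soc. 106 (2013), 908--930.

\noindent [Kh] A. Khovanskii, {\it Newton polyhedron, Hilbert polynomial, and
sums of finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.

\noindent [KT] A. Knutson \& T. Tao, {\it The honeycomb model of $GL_n(\C)$
tensor products I}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\noindent [Ku] S. Kumar, {\it Proof of the Parthasarathy-Ranga Rao-Varadarajan
conjecture}, Invent. Math. 93 (1988), 117--130.

\noindent [LS] Y. Laszlo \& C. Sorger, {\it The line bundles on the moduli of
parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm.
Sup. 30 (1997), 499--525.

\noindent [Man] C. Manon, {\it The algebra of conformal blocks},
arXiv:0910.0577.

\noindent [Mat] O. Mathieu, {\it Construction d'un groupe de Kac-Moody et
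applications}, Compositio Math. 69 (1989), 37--60.

\noindent [O1] OpenAI, {\it Tensor saturation for even spin groups}, preprint
(2026), github.com/openai/math.

\noindent [O2] OpenAI, {\it Universal tensor squares for symmetric groups},
preprint (2026), github.com/openai/math.

\noindent [PPV] I. Pak, G. Panova \& E. Vallejo, {\it Kronecker products,
characters, partitions, and the tensor square conjectures}, Adv. Math. 288
(2016), 702--731.

\noindent [PRV] K. Parthasarathy, R. Ranga Rao \& V. Varadarajan, {\it
Representations of complex semi-simple Lie groups and Lie algebras}, Ann. Math.
85 (1967), 383--429.

\noindent [TW] C. Teleman \& C. Woodward, {\it Parabolic bundles, products of
conjugacy classes and Gromov-Witten invariants}, Ann. Inst. Fourier 53 (2003),
713--748.

\noindent [TUY] A. Tsuchiya, K. Ueno \& Y. Yamada, {\it Conformal field theory
on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure
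Math. 19 (1989), 459--566.

\end{document}
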